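# On the price of optimal investment with transaction costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slanina found that the investment ratio which was best in the past is an unreliable guide, especially under transaction costs, and asked whether other schemes do better. We determine how closely any scheme can approach the capital of this hindsight optimum when trades carry a proportional cost. For $m$ stocks and $N$ steps, the least worst-case loss in logarithmic capital is $\frac m2\ln N+O(1)$, half the bound of Blum and Kalai. For one stock we find the loss and an optimal strategy exactly, for every horizon and every cost. We also obtain the sharp leading term for strategies which use correlations or no-trade intervals.

## I. Introduction

Repeated reinvestment is a multiplicative process, studied in information theory, statistical physics and learning theory. When the law of independent returns is known, the typical growth is maximized by keeping fixed proportions of the capital in the assets [1,2]. In practice the law is unknown and every trade is charged.

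Slanina [3] tested this prescription on the NYSE index. He examined the *two-time optimal strategy*, the fixed ratio which would have earned most between two dates. It was noisy and mostly trivial, and he estimated that price changes of size $d$ must be watched for about $d^{-2}$ steps before a ratio can be chosen. Transaction costs and conditioning on the last price change both made matters worse. He left open whether another scheme would be more dependable.

Our aim is to find how dependable the best scheme is, measured against the capital of the two-time optimum and with no assumption on the prices.

There is a bank, with index $0$, and there are $m$ stocks. In step $t$ the holdings, valued at quoted prices, are multiplied componentwise by an arbitrary nonzero vector $x_t\ge0$. We write $\circ$ for this product. A unit of stock is bought for $1+\gamma$ and sold for $1-\gamma$, where $0\le\gamma<1$. Put

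$$Q=\{1\}\times[1-\gamma,1+\gamma]^m,\qquad \kappa=\frac{1+\gamma}{1-\gamma}.$$

Holdings $a$ can be traded for holdings $h$ if $\sum_j(h_j-a_j)+\gamma\sum_{j\ge1}|h_j-a_j|\le0$, that is, if

$$D\cdot h\le D\cdot a\quad\text{for all }D\in Q.\tag{1}$$

The investor starts with a unit of cash and trades at times $0,\dots,N-1$, without borrowing or knowledge of the future. At time $N$ everything is sold, which gives the capital $\hat W_N$.

A *rule* prescribes proportions $b_t$ in the simplex $\Delta$ as functions of the past returns. It holds $w_tb_t$, with the largest $w_t$ allowed by (1). Its final capital is therefore

$$W_N=\min_{D_0,\dots,D_N\in Q}F,\qquad F=\prod_{t=1}^N\frac{D_t\cdot(x_t\circ b_{t-1})}{D_{t-1}\cdot b_{t-1}}.\tag{2}$$

For constant $b_t=b$ we write $W_N(b)$. With $m=1$ this is the capital in [3], apart from the first purchase and the last sale. A lag between trades amounts to merging consecutive returns. The price of not knowing the two-time optimum in advance is

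$$V_N=\inf_{\rm strategies}\ \sup_{x_1,\dots,x_N}\ \frac{\max_bW_N(b)}{\hat W_N},$$

and $\ln V_N$ is called the minimax regret.

Without costs the problem is solved by universal portfolios [4]. Let

$$C(M)=\frac{\sqrt\pi\;\Gamma(M+\frac{m+1}2)}{\Gamma(\frac{m+1}2)\,\Gamma(M+\frac12)}\sim\frac{\sqrt\pi}{\Gamma(\frac{m+1}2)}M^{m/2}.$$

For $\gamma=0$, Cover and Ordentlich proved $V_N\le C(N)$ [5] and then found $V_N$ exactly, with $V_N\sim2^{-m/2}C(N)$ [6]. With a commission $c$ on purchases, Blum and Kalai [7] obtained the bound $((1+c)N+1)^m$, whose exponent is twice as large. Their method was extended to side information in [8]. No-trade intervals were treated in [9], and horse-race markets with costs in [10]. To our knowledge, neither the correct exponent nor an exact value of $V_N$ has been available for general returns and $\gamma>0$.

Section II constructs prices at which many rules can trade with one another. With them we show in Sec. III that the exponent is $m/2$ for every $\gamma$. Section IV proves that for $m\ge2$ a mixture of rules cannot reach this exponent without such trading. The case of one stock is solved exactly in Sec. V. Section VI covers correlations and no-trade intervals, and Sec. VII discusses the results.

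## II. Internal prices

Take a measurable family of rules $b_t(\lambda)$ and a probability measure $\mu$, and give each rule an account with initial capital $\mu(d\lambda)$. If every account pays its own costs, the total is $\int W_N\,d\mu$, which is the quantity bounded in [7]. The minimizing $D_t$ in (2) then depend on $\lambda$.

Opposite orders can be cancelled, as noted in [7] and used recently in [11,12]. We need a way of sharing the savings under which all accounts face the same $D_t$. These will be shadow prices inside the bid-ask spread [13], and we obtain them by the fixed-point argument for competitive equilibrium [14].

Let account $\lambda$ hold $a(\lambda)$ before trading at time $t$, and let $a=\int a(\lambda)\,d\mu$. If it may trade freely at prices $D$, it demands

$$h(\lambda;D)=\frac{D\cdot a(\lambda)}{D\cdot b_t(\lambda)}\,b_t(\lambda).$$

The total demand $h(D)=\int h(\lambda;D)\,d\mu$ is continuous on $Q$ by dominated convergence, and $D\cdot h(D)=D\cdot a$. By Brouwer's theorem, the map sending $D$ to the Euclidean projection of $D+h(D)-a$ onto $Q$ has a fixed point $D_t$. The defining inequality of the projection gives

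$$D\cdot\big(h(D_t)-a\big)\le D_t\cdot\big(h(D_t)-a\big)=0\quad\text{for all }D\in Q.$$

This is (1). The investor can thus afford the net order and settle every account at the prices $D_t$. At the end all stocks are valued at $1-\gamma$, which defines $D_N$. We have proved the following.

**Lemma 1.** *There is a strategy such that, on every path, $\hat W_N=\int F(\lambda)\,d\mu$. Here $F(\lambda)$ is the product in (2), evaluated at one sequence $D_0,\dots,D_N\in Q$ common to all $\lambda$. In particular, $F(\lambda)\ge W_N(\lambda)$.*

We have no control over this sequence, so the estimates below must hold for all sequences in $Q$.

## III. Tracking the two-time optimum

For constant proportions, $F$ has the form

$$F(b)=\prod_{t=1}^n\frac{y_t\cdot b}{D_t\cdot b},\qquad y_t\ge0,\quad y_t\ne0,\quad D_t\in Q.\tag{3}$$

Its logarithm need not be concave, but the width of its highest peak can be bounded. Let $b^*$ maximize $F$ on $\Delta$, let $b$ be an interior point, and put

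$$q_t=\frac{y_t\circ b^*}{y_t\cdot b^*},\qquad p_t=\frac{D_t\circ b^*}{D_t\cdot b^*},\qquad p'_t=\frac{D_t\circ b}{D_t\cdot b}.$$

Since $F$ is homogeneous of degree zero, its derivative with respect to $\ln b_j$ vanishes at $b^*$ whenever $b^*_j>0$. Hence $\sum_tq_t=\sum_tp_t$. Write $z_j=b_j/b^*_j$ on the support of $b^*$, and ${\rm KL}$ for relative entropy. Then

$$\ln\frac{y_t\cdot b}{y_t\cdot b^*}\ge\sum_jq_{tj}\ln z_j,\qquad \ln\frac{D_t\cdot b}{D_t\cdot b^*}=\sum_jp_{tj}\ln z_j+{\rm KL}(p_t\|p'_t).$$

The first relation is Jensen's inequality, and it is an equality if $y_t$ has only one nonzero entry. Subtracting and summing over $t$, we get

$$\ln\frac{F(b)}{F(b^*)}\ge-\sum_t{\rm KL}(p_t\|p'_t).$$

To remove the prices we use the perturbation argument of [15]. The function $\varphi(u,v)=u\ln(u/v)-u+v$ is nonnegative and homogeneous of degree one, so

$${\rm KL}(p_t\|p'_t)=\min_{c>0}\sum_j\varphi(p_{tj},cp'_{tj})=\min_{c>0}\sum_j\frac{D_{tj}}{D_t\cdot b^*}\,\varphi(b^*_j,cb_j).$$

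The weights in the last sum lie in $[1/\kappa,\kappa]$. With unit weights the minimum is ${\rm KL}(b^*\|b)$. This proves the next statement.

**Lemma 2.** *Every function (3) satisfies $F(b)\ge F(b^*)e^{-\kappa n\,{\rm KL}(b^*\|b)}$. If each $y_t$ has only one nonzero entry, then also $F(b)\le F(b^*)e^{-(n/\kappa){\rm KL}(b^*\|b)}$.*

We now integrate. Let $\mu_\alpha$ be the Dirichlet law on $\Delta$ with all parameters equal to $\alpha$. With $s_j=Mb^*_j$,

$$\int e^{-M{\rm KL}(b^*\|b)}d\mu_\alpha=\frac{\Gamma((m+1)\alpha)}{\Gamma(\alpha)^{m+1}}\,\frac{M^M}{\Gamma(M+(m+1)\alpha)}\prod_j\frac{\Gamma(s_j+\alpha)}{s_j^{s_j}}.\tag{4}$$

Define $R(s)=\Gamma(s+\frac12)e^s/(\sqrt\pi\,s^s)$. Then $R(0)=1$, $R(\infty)=\sqrt2$, and

$$(\ln R)''=\sum_{n\ge0}(s+n+\tfrac12)^{-2}-\frac1s<0,$$

because $(s+n+\frac12)^2>(s+n)(s+n+1)$. So $\ln R$ is concave, increasing and subadditive. For $\alpha=\frac12$, Eq. (4) gives

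$$1\le C(M)\int e^{-M{\rm KL}(b^*\|b)}d\mu_{1/2}=\frac{\prod_jR(s_j)}{R(M)}\le2^{m/2}.\tag{5}$$

Apply Lemma 1 with $\mu_{1/2}$. By Lemma 2 and (5),

$$\max_bW_N(b)\le F(b^*)\le C(\kappa N)\int F\,d\mu_{1/2}=C(\kappa N)\,\hat W_N.$$

For large $N$ the constant improves if some weight is moved towards the boundary, as in [16]. Take $\mu=(1-\varepsilon)\mu_{1/2}+\varepsilon\mu_{1/4}$ and fix $L$. If all $s_j\ge L$, the ratio in (5) is at least $R(L)^{m+1}/\sqrt2$, which tends to $2^{m/2}$ as $L\to\infty$. If some $s_j<L$, Stirling's formula bounds (4) with $\alpha=\frac14$ from below by $c_LM^{1/4-m/2}$, which dominates $1/C(M)$. Letting $N\to\infty$, then $L\to\infty$ and $\varepsilon\to0$, we obtain $V_N\le(1+o(1))2^{-m/2}C(\kappa N)$.

For the lower bound we use *horse races*, in which $x_t$ is the unit vector $\mathbf e_{j_t}$. Let $J=(j_1,\dots,j_N)$ and $j_0=0$. Denote by $D^{(j)}\in Q$ the vector with all stocks at $1+\gamma$, except that stock $j$ is at $1-\gamma$ if $j\ge1$.

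For an arbitrary strategy, let $Y_t$ be the value at prices $D^{(j_t)}$ of the holdings before trading at time $t$. Then $Y_0=1$ and $Y_N=\hat W_N$. By (1), the holdings $h$ chosen at time $t$ satisfy

$$\sum_{j_{t+1}}\frac{D^{(j_t)}_{j_{t+1}}}{D^{(j_{t+1})}_{j_{t+1}}}\,Y_{t+1}=D^{(j_t)}\cdot h\le Y_t.$$

Iteration gives

$$\sum_J\omega(J)\hat W_N(J)\le1,\qquad\omega(J)=\prod_{t=1}^N\frac{D^{(j_{t-1})}_{j_t}}{D^{(j_t)}_{j_t}}.\tag{6}$$

On a horse race the minimum in (2) is attained at $D_t=D^{(j_t)}$, for any rule. Hence

$$\omega(J)W_N(b)=P_b(J):=\prod_{t=1}^N\frac{D^{(j_{t-1})}_{j_t}\,b_{j_t}}{D^{(j_{t-1})}\cdot b},$$

which is the law of a Markov chain. Together with (6), this shows that $V_N$ is at least the Shtarkov sum [17] of the chain,

$$V_N\ge S_N:=\sum_J\max_bP_b(J).\tag{7}$$

Zero returns are only a convenience here. If they are replaced by $\varepsilon$, the right side of (6) becomes $(1+O(\varepsilon))^N$ and $W_N(b)$ does not decrease.

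The second part of Lemma 2 and (5) give $\max_bP_b(J)\ge2^{-m/2}C(N/\kappa)\int P_b(J)\,d\mu_{1/2}$. Summing over $J$, we arrive at the main result.

**Theorem 1.** *For all $m\ge1$, $N\ge1$ and $0\le\gamma<1$,*

$$2^{-m/2}\,C(N/\kappa)\le V_N\le C(\kappa N).$$

*The upper bound is attained by a strategy which does not use $N$. As $N\to\infty$,*

$$\Big|\ln V_N-\frac m2\ln\frac N2-\ln\frac{\sqrt\pi}{\Gamma(\frac{m+1}2)}\Big|\le\frac m2\ln\kappa+o(1).$$

Costs thus act at most like a change of the horizon by the factor $\kappa$. The upper bound uses only that $Q$ is compact and convex, with entries differing by a factor at most $\kappa$. It therefore also holds in the convention of [7], where $Q=[1,1+c]^{m+1}$ and $\kappa=1+c$.

The time scale of [3] appears when the price changes are small. For positive returns put

$$\xi_t=\kappa\Big(\frac{\max_jx_{tj}}{\min_jx_{tj}}-1\Big),\qquad A=\sum_t\xi_t(\xi_t+2\kappa-2).$$

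In Lemma 1, let $\mu$ choose a face of $\Delta$ uniformly, and then a uniform point of that face. The function $\bar F(b)=\prod_{t=1}^ND_t\cdot(x_t\circ b)/(D_t\cdot b)$ satisfies $\bar F/\kappa\le F\le\bar F$. Let its maximizer $b^*$ lie in the relative interior of a face, and let $b_s=b^*+s(b'-b^*)$ with $b'$ in that face.

The derivative of $\ln\bar F(b_s)$ vanishes at $s=0$. The $t$-th factor contributes $\beta^2-\alpha^2$ to the second derivative, where $\alpha$ and $\beta$ are the logarithmic derivatives of its numerator and denominator. We have $|\beta|\le\kappa-1$. If $E\in[\min_jx_{tj},\max_jx_{tj}]$ is the value of the factor, then

$$|\alpha-\beta|=\frac{|\sum_jD_{tj}(x_{tj}-E)(b'_j-b^*_j)|}{D_t\cdot(x_t\circ b_s)}\le\xi_t.$$

Hence $\bar F(b_s)\ge\bar F(b^*)e^{-As^2/2}$. As in [7], the points $b_s$ with fixed $s$ fill a fraction at least $s^m$ of the face. Taking $s^2=\min(1,m/A)$ gives

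$$\max_bW_N(b)\le\kappa\,2^{m+1}e^{m/2}\max(1,A/m)^{m/2}\,\hat W_N.\tag{8}$$

For changes of size $d$ and small $\gamma$, $A\approx N(d^2+4\gamma d)$. This single strategy stays within a constant factor of the two-time optimum up to times of order $(d^2+4\gamma d)^{-1}$, and its regret grows at most logarithmically afterwards. Bounds of this kind without costs were given in [18].

## IV. Separate accounts

One may ask whether a better prior or a finer analysis would give the exponent $m/2$ for $\int W_N\,d\mu$ itself. For $m\ge2$ and $\gamma>0$ it would not, because costs allow $W_N(b)$ to have a peak of width $1/N$.

Up to bounded factors, $W_N(b)$ is the product of the one-step gains

$$G(b,x)=\min_{D\in Q}\frac{D\cdot(x\circ b)}{D\cdot b}.$$

We use the coordinates $\theta_i=\ln(b_i/b_0)$. Fix an interior point $b^*$ and a stock $i$. Let $b_R$ be the total proportion of the other stocks, and put $T_\pm(b)=b_0+(1\pm\gamma)b_i+b_R$. For a small fixed $\varepsilon$, consider the two steps $x^\pm$ with

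$$x^\pm_i=1\mp\frac{\varepsilon T_\pm(b^*)}{(1\pm\gamma)b^*_i},\qquad x^\pm_0=1\pm\frac{\varepsilon T_\pm(b^*)}{b^*_0},$$

and all other entries equal to one. Both have $G(b^*,x^\pm)=1$.

Let $\zeta=b_i/b^*_i-b_0/b^*_0$ and $s={\rm sign}\,\zeta$. In the minimum defining $G(b,x^\pm)$, price stock $i$ at $1\pm\gamma$ and the other stocks at $1\mp s\gamma$. This gives

$$\ln G(b,x^-)+\ln G(b,x^+)\le\varepsilon\zeta\left[\frac{T_-(b^*)}{T_-(b)+s\gamma b_R}-\frac{T_+(b^*)}{T_+(b)-s\gamma b_R}\right].$$

Since $\gamma b^*_R>0$, near $b^*$ the bracket has sign $-s$ and stays away from zero. Take these two steps for every $i$. Their total logarithmic gain $g_1(\theta)$ is at most a constant $B$, vanishes at $\theta^*$, and satisfies $g_1(\theta)\le-c|\theta-\theta^*|$ for $|\theta-\theta^*|\le\delta$. The positive constants $B,c,\delta$ are uniform for $\theta^*$ in a compact set.

To suppress distant points we add the steps $\mathbf e_0,\dots,\mathbf e_m$. Their logarithmic gain

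$$g_2(\theta)=\sum_j\ln\frac{D^{(j)}_jb_j}{D^{(j)}\cdot b}$$

is strictly concave in $\theta$ and tends to $-\infty$ at infinity. Let $\theta^\circ$ be its maximizer, and take the compact set above to be the unit ball around $\theta^\circ$. Choose an integer $L$ with $L[g_2(\theta^\circ)-g_2(\theta)]\ge B+2$ for $|\theta-\theta^\circ|\ge\delta/2$. Then choose a ball $U$ around $\theta^\circ$, of radius below $\min(1,\delta/2)$, on which $L[g_2(\theta^\circ)-g_2]\le1$ and $L|\nabla g_2|\le c/2$. For $\theta^*\in U$ and every $\theta$,

$$(g_1+Lg_2)(\theta)-(g_1+Lg_2)(\theta^*)\le-\min\big(1,\tfrac c2|\theta-\theta^*|\big).$$

Repeat this cycle $n$ times, with $n$ of order $N$, and fill any remaining steps with unit returns. Then $W_N(b)/W_N(b^*)$ is at most a constant times $\exp[-n\min(1,\frac c2|\theta-\theta^*|)]$, and it is zero on the boundary of $\Delta$. The average of this bound over $\theta^*\in U$ is $O(N^{-m})$, uniformly in $b$. Fubini's theorem gives the following.

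**Theorem 2.** *Let $m\ge2$ and $\gamma>0$. There is $c'>0$ such that, for all large $N$ and every probability measure $\mu$ on $\Delta$, some path has $\max_bW_N(b)\ge c'N^m\int W_N(b)\,d\mu$.*

## V. Exact solution for one stock

We return to the setting of [3], with $m=1$, and show that (7) is an equality. The method is superhedging, as in the frictionless treatments [6,19].

Put $u_j(b)=G(b,\mathbf e_j)=D^{(j)}_jb_j/(D^{(j)}\cdot b)$ and $\underline x=\min(x_0,x_1)$. With two assets at most one difference $x_j-\underline x$ is nonzero, and therefore

$$G(b,x)=\underline x+\sum_{j=0}^1(x_j-\underline x)\,u_j(b).\tag{9}$$

For a continuous function $f\ge0$ on $\Delta$, define vectors of holdings by

$$Z_1(f)_j=\max_bf(b)b_j,\qquad Z_{n+1}(f)_j=\frac{D^{(j)}\cdot Z_n(fu_j)}{D^{(j)}_j}.$$

They have three properties.

1. Each component is nondecreasing, positively homogeneous and subadditive in $f$. This follows by induction.
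2. We have $Z_{n+1}(f)\ge Z_n(f)$ componentwise. Indeed, $Z_2(f)_j\ge\max_b\big[fu_j\,D^{(j)}\cdot b\big]/D^{(j)}_j=Z_1(f)_j$, and the recursion preserves the inequality.
3. The amount $Z_{n+1}(f)_j$ of asset $j$ alone can be traded for $Z_n(fu_j)$. This follows from (1), because $D^{(j)}$ maximizes $D\cdot Z/D_j$ over $Q$ for every $Z\ge0$.

After a step with returns $x$, the holdings $Z_{n+1}(f)$ become

$$\underline x\,Z_{n+1}(f)+\sum_j(x_j-\underline x)\,Z_{n+1}(f)_j\,\mathbf e_j.$$

Condition (1) is additive, so by properties 2 and 3 these can be traded for

$$\underline x\,Z_n(f)+\sum_j(x_j-\underline x)\,Z_n(fu_j)\ge Z_n\big(f\,G(\cdot,x)\big).$$

The inequality uses (9) and property 1.

The constant rule $b$ holds $w_t(b)b$, where $w_0(b)=1/(D^{(0)}\cdot b)$ and $w_t(b)=w_{t-1}(b)G(b,x_t)$. We have just shown that an investor who starts with $Z_N(w_0)$ can hold $Z_{N-t}(w_t)$ at every time $t<N$. At time $N-1$ these holdings dominate $w_{N-1}(b)b$ for every $b$, so the final capital is at least $\max_bW_N(b)$.

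Unfolding the recursion, we find the initial expense

$$D^{(0)}\cdot Z_N(w_0)=\sum_J\max_b\left[\frac{D^{(0)}_{j_1}b_{j_N}}{D^{(0)}\cdot b}\prod_{t=1}^{N-1}\frac{D^{(j_t)}_{j_{t+1}}}{D^{(j_t)}_{j_t}}u_{j_t}(b)\right]=S_N.$$

Dividing all holdings by $S_N$ gives $V_N\le S_N$.

It remains to evaluate $S_N$ for large $N$. In this section put $e^\theta=\sqrt{1-\gamma^2}\,b_1/b_0$. The chain moves to state $1$ with odds $\sqrt\kappa\,e^\theta$ from state $0$, and with odds $e^\theta/\sqrt\kappa$ from state $1$. Call these probabilities $\alpha$ and $\beta$. The stationary weight of state $1$ is $\alpha/(1+\alpha-\beta)$, so the Fisher information per step is

$$I(\theta)=\frac{\alpha(1-\beta)(1-\alpha+\beta)}{1+\alpha-\beta}=\frac{\kappa\cosh\theta+\sqrt\kappa}{(2\sqrt\kappa\cosh\theta+1+\kappa)(\cosh\theta+\sqrt\kappa)}.\tag{10}$$

Write

$$S_N=\int\mathbb E_\theta[r(J)]\,d\mu_{1/2},\qquad r(J)=\frac{\max_bP_b(J)}{\int P_b(J)\,d\mu_{1/2}},$$

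where $\mathbb E_\theta$ averages over the chain. Suppose $J$ has $n$ wins of the stock and $N_j$ steps starting from state $j$. Up to a constant, its log-likelihood at $\theta'$ is

$$n\theta'-N_0\ln(1+\sqrt\kappa\,e^{\theta'})-N_1\ln(1+e^{\theta'}/\sqrt\kappa).$$

By the ergodic theorem this function, divided by $N$, converges almost surely together with its derivatives, locally uniformly. The limit is strictly concave, with its maximum at $\theta$ and curvature $I(\theta)$ there. Laplace's method gives $r(J)/\sqrt N\to\sqrt{I(\theta)/2\pi}\,/\mu'(\theta)$, where $\mu'$ is the density of $\mu_{1/2}$ in $\theta$. By Lemma 2 and (5), $r(J)\le C(\kappa N)=O(\sqrt N)$ uniformly, so dominated convergence applies.

**Theorem 3.** *For one stock, every $N$ and every $0\le\gamma<1$, we have $V_N=S_N$. The strategy holding $Z_{N-t}(w_t)/S_N$ is minimax. As $N\to\infty$,*

$$V_N\sim\sqrt{\frac N{2\pi}}\int_{-\infty}^{\infty}\sqrt{I(\theta)}\,d\theta.$$

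For example, $V_1=2$ and $V_2=\frac94+\kappa/(1+\sqrt\kappa)^2$. For small costs, (10) gives

$$I(\theta)=\frac{1+\gamma\tanh^2(\theta/2)+O(\gamma^2)}{4\cosh^2(\theta/2)}$$

uniformly in $\theta$. Integration yields

$$\ln V_N=\frac12\ln\frac{\pi N}2+\frac\gamma4+O(\gamma^2)+o(1).\tag{11}$$

## VI. Correlations and no-trade intervals

To exploit correlations, let the proportions be $b(\sigma_t)$, where $\sigma_t$ is one of $K$ states and is known at time $t$. Costs couple the states in $W_N$. However, each factor of $F$ in (2) contains only one vector $b(\sigma)$. Thus $F$ is a product of $K$ functions of the form (3), with $N_\sigma$ factors each, where $N_\sigma$ counts the visits to state $\sigma$. Lemmas 1 and 2 with a product of measures $\mu_{1/2}$, together with (5), bound the ratio of capitals by $\prod_\sigma C(\kappa N_\sigma)$.

Now let $\sigma_t$ be the asset which did best in step $t$, with $\sigma_0=0$ and ties broken arbitrarily. For $m=1$ this is the choice of [3], with the sign of the price change measured against the bank. On a horse race $\sigma_t=j_t$, and (7) holds for the chain whose transitions from state $j$ use $b(j)$. By Lemma 2 and (5), its Shtarkov sum is at least

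$$\mathbb E\prod_\sigma2^{-m/2}C(N_\sigma/\kappa),\tag{12}$$

where the average is over the chain with parameters drawn from the product measure. Each $N_\sigma/N$ has almost surely a positive limit. By Fatou's lemma, (12) is at least a constant times $N^{m(m+1)/2}$.

**Theorem 4.** *Against rules depending on $K$ states, the regret can be kept below $\sum_\sigma\ln C(\kappa N_\sigma)\le\frac{Km}2\ln N+O(1)$. If the state is the best asset of the last step, the minimax regret is $\frac{m(m+1)}2\ln N+O(1)$.*

Under costs it is usually better not to restore a fixed ratio at every step. In the Brownian model the optimal rule trades only at the ends of an interval [20]. Iyengar [9] matched the growth rate of the best interval rule on arbitrary paths. Internal prices give the sharp leading term of the regret.

More generally, consider rules $b_{tj}(\lambda)\propto\exp v_{tj}(\lambda)$, with $\lambda$ in a subset of a $k$-dimensional cube of side $\Lambda$. Assume that on every path

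$${\rm osc}\big(v_t(\lambda)-v_t(\lambda')\big)\le\|\lambda-\lambda'\|_\infty,\tag{13}$$

where ${\rm osc}$ is the largest entry minus the smallest. The dependence on $\lambda$ need not be smooth, so we use chaining, as in [21].

Fix the prices $D_t$ and regard $F$ as a function of the sequence $v=(v_t)$. Under a perturbation $\delta=(\delta_t)$, each numerator and denominator in (2) is multiplied by an average of $e^{\delta_{tj}}$ over $j$. By Jensen's inequality and Hoeffding's lemma, the logarithm of such an average exceeds the corresponding average of $\delta_{tj}$ by an amount in $[0,{\rm osc}(\delta_t)^2/8]$. Hence

$$|\ln F(v+\delta)-\ln F(v)-\ell_v(\delta)|\le\tfrac18\sum_t{\rm osc}(\delta_t)^2,\tag{14}$$

where $\ell_v$ is linear and vanishes when every ${\rm osc}(\delta_t)$ does.

Divide the cube into $B=\lceil\Lambda\sqrt N\rceil^k$ equal cubes, and then halve the sides repeatedly. In each cube which meets the parameter set, choose a representative from that set. Let $\lambda^n$ represent the cube of level $n$ containing $\lambda$, and put $v^0=v(\lambda^0)$ and $\delta^n=v(\lambda^n)-v(\lambda^{n-1})$. By (13),

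$${\rm osc}(2^n\delta^n_t)\le2N^{-1/2},\qquad{\rm osc}\big(v_t(\lambda)-v^0_t\big)\le N^{-1/2}.$$

For each such cube of level $n\ge1$, open an account following $v^0+2^n\delta^n$, with weight at least $2^{-(k+1)n}/B$. This is possible because these lower bounds sum to at most one. Apply Lemma 1, and then (14) twice:

$$\ln F(v(\lambda))\le\sum_{n\ge1}2^{-n}\big[\ln F(v^0)+\ell_{v^0}(2^n\delta^n)\big]+\tfrac18\le\sum_{n\ge1}2^{-n}\ln F(v^0+2^n\delta^n)+\tfrac58.$$

Each account satisfies $F(v^0+2^n\delta^n)\le2^{(k+1)n}B\,\hat W_N$. The regret is therefore at most

$$k\ln\lceil\Lambda\sqrt N\rceil+(k+1)\ln4+\tfrac58.\tag{15}$$

An interval rule for one stock has parameters $-\Lambda/2\le l\le u\le\Lambda/2$. It starts with $\ln(b_1/b_0)=l$. After each price change it moves $\ln(b_1/b_0)$ to the nearest point of $[l,u]$. This clipping is 1-Lipschitz in the maximum norm of its argument and its two ends, so (13) holds by induction, with $k=2$.

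On a horse race the rule is at $l$ after a win of the bank and at $u$ after a win of the stock. It is thus a two-state rule with parameters restricted to a triangle. The bound (12) remains valid if we keep only those $J$ whose unrestricted maximizer lies in the triangle. That maximizer converges almost surely to the true parameters, and the interior of the triangle has positive measure. Fatou's lemma again gives a lower bound of order $N$.

**Theorem 5.** *Against any family satisfying (13), the minimax regret is at most (15), for all $m$ and $\gamma$. Against the interval rules with any fixed $\Lambda>0$, it equals $\ln N+O(1)$.*

## VII. Conclusions

We have determined how well an investor who pays transaction costs can track the two-time optimum of [3]. The instability of that optimum is no obstacle, since the investor never has to estimate it.

First, the unavoidable loss of logarithmic capital is $\frac m2\ln N+O(1)$ at every level of costs. Second, for several stocks a mixture of fixed ratios attains this only if its accounts trade with one another. Third, for one stock the loss is known exactly, and small costs add only about $\gamma/4$ to it. For the values $N=2181$ and $\gamma=0.005$ used in [3], the asymptotic formula (11) gives a worst-case factor of about $59$, against about $2200$ from [7]. Finally, conditioning on the last price change or using a no-trade interval raises the loss for one stock to $\ln N+O(1)$.

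These guarantees are relative to the hindsight optimum and do not promise a profit. For $m\ge2$ the additive constant is located only within an interval of width $m\ln\kappa$, because the decomposition (9) is special to two assets. Its exact value remains open. We have also not addressed the computational effort needed to find the internal prices when there are many stocks.
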